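# Sharp asymptotics for invariant measures of Lamperti chains, with and without heavy jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov, Korshunov and Wachtel proved that the invariant measure of a Markov chain with asymptotically zero drift behaves like the speed measure of a diffusion, provided the upward jumps are light enough. We remove this proviso. In general the speed density must be multiplied by a nondecreasing factor generated by the large upward jumps. For drift of order $1/x$ we obtain a necessary and sufficient moment condition for the diffusion asymptotics, and an exact formula when the condition fails. We also identify the constant, allow non-convergent coefficients, and prove local and Weibull versions.

## 1. Known results and what is new

Let $(X_n)$ be a Markov chain on $\mathbb R$ with kernel $P$, and let $\xi=\xi(x)$ be its jump from $x$. Throughout, $\pi$ is an invariant measure with
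$$\pi(-\infty,x]<\infty,\qquad \bar\pi(x):=\pi(x,\infty)>0\qquad\text{for all }x .$$
For a chain on a subset of $\mathbb R$, hypotheses are needed only on that subset.

Given a locally bounded function $r$ on $[0,\infty)$ and a truncation level $s(x)\ge0$, put
$$R(x)=\int_0^x r,\qquad U(x)=\int_0^{x^+}e^{R},\qquad \tilde\xi(x)=\xi(x)\mathbf 1\{|\xi(x)|\le s(x)\},\qquad \sigma^2(x)=\mathbb E\tilde\xi(x)^2 .$$
The letter $p$ always denotes a positive, nonincreasing, integrable function. Note that $xp(x)\to0$.

Suppose that the drift is asymptotic to $-\mu/x$ and the variance tends to $b>0$. Menshikov and Popov [11] and Aspandiiarov and Iasnogorodski [1] determined $\pi$ up to factors $x^{\pm\varepsilon}$. Korshunov [9] studied which moments of $\pi$ are finite. Exact asymptotics first appeared in [6].

The best result I know is the main theorem of the monograph of Denisov, Korshunov and Wachtel [8, Theorem 8.2]. It concerns recurrent chains with $s=o(x)$, $\sigma^2\to b$, $x\mathbb E\tilde\xi\to-\mu$ and $2\mu>-b$. It takes $r$ monotone with $r'=O(x^{-2})$, and assumes
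$$|2\mathbb E\tilde\xi+r\sigma^2|+x^{-2}\mathbb E|\tilde\xi|^3+x\,\mathbb P(|\xi|>s)=o(p\sigma^2),\tag{1.1}$$
$$\mathbb E[U(\xi);\xi>s]=o(pU'),\qquad \sup_x\frac{\mathbb EU(\xi(x))}{1+U(x)}<\infty .\tag{1.2}$$
Its conclusion is that, for some $C>0$,
$$\pi(x_1,x_2]\sim C\int_{x_1}^{x_2}e^{-R}\qquad(x_1\to\infty,\ \liminf x_2/x_1>1).\tag{1.3}$$
Theorems 9.1 and 9.2 of [8] are the analogues in the Weibull regime $xr(x)\to\infty$. Theorems 8.14 and 9.9 there treat intervals of fixed length when $\xi(x)$ converges in law.

All these theorems need a light-tail condition such as (1.2). For heavier jumps I know only of bounds, for ruin probabilities [5] and for related continuous-time processes [3, 10].

This paper proves the following.

1. The exact asymptotics of $\pi$ are found without (1.2), and without convergence of $\sigma^2(x)$ or $xr(x)$. One theorem covers both the power and the Weibull regime (Theorem 1).
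2. These asymptotics hold on intervals that grow arbitrarily slowly, without convergence in law of the jumps.
3. For positive recurrent chains with drift of order $1/x$ and square-integrably dominated jumps, (1.3) holds if and only if $\mathbb E_\pi U(X_1-X_0)<\infty$. Otherwise a different exact formula holds, with no regularity assumption on the jump tails (Theorem 2).
4. Regular variation of $\bar\pi$, and exact asymptotics for heavy regularly varying jumps, hold with no rate of convergence for the drift or the variance (Theorem 3).
5. In the Weibull regime we find the sharp moment threshold, and the asymptotics in a range beyond it (Theorem 4).

The function $U$ and the truncation come from [8]. In place of the change of measure used there, we integrate the classical discrete Tanaka formula against $\pi$. Test functions modelled on the Green function of a diffusion were used for transient chains in [7]. The Choquet–Deny step in Lemma 6 also follows [7].

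## 2. Results

### The general theorem

Let $\ell=U/U'$. We use two hypotheses.

**(H1)** The function $r\ell$ is bounded.

**(H2)** The function $s$ is bounded on each half-line $(-\infty,a]$, and $s=o(\ell)$. For large $x$ we have $\sigma^2(x)>0$ and
$$\bar v(x):=\big|\mathbb EU(x+\tilde\xi)-U(x)\big|+U(x)\,\mathbb P(|\xi|>s)\le p(x)\sigma^2(x)U'(x).$$

The large upward jumps enter through the finite nondecreasing function
$$B(y)=\int_{x\le y}\mathbb E\big[U((x+\xi)\wedge y);\ \xi>s(x)\big]\,\pi(dx).$$

We consider intervals $(y,y+h]$ with $y\to\infty$, in three ranges.

* **(W1)** $\delta\ell(y)\le h\le\infty$, for any fixed $\delta>0$.
* **(W2)** $h_0(y)\le h\le\infty$, for any function $h_0\to\infty$. Here we assume that $\liminf\sigma^2>0$ and that $|\tilde\xi(x)|\le_{st}\Xi$ for large $x$, where $\mathbb E\Xi^2<\infty$.
* **(W3)** $h>0$ is fixed. Here we make the assumptions of (W2) and assume that $\tilde\xi(x)$ converges in law to a centred variable $\xi_*$. Either $\xi_*$ is not concentrated on any $a\mathbb Z$, or else the chain lives on $\mathbb Z$, the support of $\xi_*$ generates $\mathbb Z$, and $y,h$ are integers.

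**Theorem 1.** *Assume* (H1) *and* (H2). *If $B(\infty)<\infty$, then $PU-U\in L^1(\pi)$ and*
$$c:=\int(PU-U)\,d\pi>0 .$$
*Put $\Phi\equiv c$ in this case, and $\Phi=B$ otherwise. Then, uniformly in each of the ranges* (W1)–(W3),
$$\int_{(y,y+h]}\sigma^2\,d\pi\sim2\int_y^{y+h}\Phi(z)e^{-R(z)}\,dz .\tag{2.1}$$
*Suppose also that $\sigma^2(x)\sim b(x)$, where $b(z)/b(y)\to1$ whenever $y\to\infty$ and $z-y=o(\ell(y))$. Then*
$$\pi(y,y+h]\sim\int_y^{y+h}\frac{2\Phi(z)}{b(z)}\,e^{-R(z)}\,dz .\tag{2.2}$$
*Finally, $B(\infty)<\infty$ if $PU$ is bounded on each $(-\infty,a]$ and*
$$\mathbb E[U(x+\xi);\xi>s]=O(p\sigma^2U').\tag{2.3}$$

For $h=\infty$, the two sides may both be infinite. No recurrence or irreducibility is assumed.

**Comparison with [8].** Suppose that $r=O(1/x)$, $r'=O(x^{-2})$, $\liminf xr(x)>-1$ and $s=o(x)$. Then $\ell(x)\asymp x$, so (H1) holds. Since $U''=rU'$ and $U'''=O(U'/x^2)$, Taylor's formula shows that (1.1) implies (H2). Since $U(x+t)\le C(U(x)+U(t))$, condition (1.2) then gives (2.3) and the required bound on $PU$.

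So Theorem 1 contains Theorems 8.2 and 8.14 of [8], and shows that $C=2c/b$ in (1.3). It also allows $xr(x)$ and $\sigma^2(x)$ to oscillate, and $\sigma^2(x)$ to tend to $0$ or $\infty$.

Now suppose that $r$ decreases to $0$, $xr\to\infty$ and $r'=o(r^2)$. Then $\ell\sim1/r$. Let $s=o(1/r)$ and $k\ge2$. Taylor's formula gives (H2) if $\liminf\sigma^2>0$, $\mathbb E|\tilde\xi|^{k+1}$ is bounded, and
$$\Big|\sum_{j=1}^k\frac{r^{j-1}\mathbb E\tilde\xi^j}{j!}\Big|+r^k+\sum_{j=1}^{k-1}|r^{(j)}|+\frac{\mathbb P(|\xi|>s)}r=O(p).$$
This is the expansion used in [8, Lemma 9.3]. The further assumption made there, $\mathbb E[U(\xi);\xi>s]=o(p)$, implies (2.3), because $U(x+t)\le U(x)+U'(x)U(t)$.

### Drift of order $1/x$

In Theorems 2–4 the chain lives on $[0,\infty)$, $\pi$ is a probability measure, $X_0$ has law $\pi$, and
$$\eta=X_1-X_0 .$$
Theorems 2 and 3 use the following form of Lamperti's conditions.

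**(L)** $x\mathbb E\xi(x)\to-\mu$ and $\mathbb E\xi(x)^2\to b$, where $2\mu>b>0$. Also $|\xi(x)|\le_{st}\Xi$ for all $x$, where $\mathbb E\Xi^2<\infty$.

Put $\rho=1+2\mu/b>2$.

**Theorem 2.** *Assume* (L). *Let $r\in C^1[0,\infty)$ satisfy $r'=O(x^{-2})$ and*
$$\frac{2\mathbb E[\xi;|\xi|\le x]}{\mathbb E[\xi^2;|\xi|\le x]}=-r(x)+O(p(x)).\tag{2.4}$$

*(i) If $\mathbb EU(\eta)<\infty$, then $\bar\pi(x)\sim\frac{2c}b\int_x^\infty e^{-R}$, where $c=\int(PU-U)\,d\pi\in(0,\infty)$.*

*(ii) If $\mathbb EU(\eta)=\infty$, then*
$$\bar\pi(x)\sim\frac2b\int_x^\infty e^{-R(y)}\,\mathbb EU(\eta\wedge y)\,dy .\tag{2.5}$$

*Hence* (1.3) *holds if and only if $\mathbb EU(\eta)<\infty$. Moreover* (2.2) *holds in both cases, with $\Phi(y)\sim\mathbb E[U(\eta\wedge y);X_0\le y]$ in case (ii).*

For example, let $r(x)=2\mu/(bx)$ for large $x$, and let $\mathbb E(\eta^+)^\rho=\infty$. Evaluating the integral in (2.5) gives
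$$\bar\pi(x)\sim\frac{2b}{4\mu^2-b^2}\,x^{2-\rho}\,\mathbb E[\eta^\rho;0<\eta\le x]+\mathbb E\Big[\frac{\eta^2}{2\mu-b}-\frac{x^2}{2\mu+b};\ \eta>x\Big].$$
No subexponentiality is needed. In the boundary case $\mathbb P(\eta>t)\sim at^{-\rho}$ this gives
$$\bar\pi(x)\sim\frac{2a}{2\mu-b}\,x^{2-\rho}\log x .$$

Suppose that $\mathbb P(\xi(x)>t)\sim\bar F(t)$ for each $x$, and that $\mathbb P(\Xi>t)=O(\bar F(t))$. Then $\mathbb P(\eta>t)\sim\bar F(t)$ by dominated convergence, and (2.5) contains no unknown constant.

The next theorem drops (2.4).

**Theorem 3.** *Assume* (L).

*(a) If $\sup_x\mathbb E(\xi(x)^+)^q<\infty$ for some $q>\rho$, then $\bar\pi$ is regularly varying with index $2-\rho$.*

*(b) If $\mathbb P(\eta>t)$ is regularly varying with index $-\alpha$, where $2<\alpha<\rho$, then*
$$\bar\pi(x)\sim\frac{2\,x^2\,\mathbb P(\eta>x)}{b(\rho-\alpha)(\alpha-2)} .$$

*In both cases, if $-a$ is the index of $\bar\pi$, then $\pi(x,x+h]\sim ah\bar\pi(x)/x$ whenever $h\to\infty$ and $h=o(x)$.*

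### The Weibull regime

**Theorem 4.** *Let $r>0$ be regularly varying with index $-\beta$, where $0<\beta<1$. Assume* (H2) *and $\liminf\sigma^2>0$. Suppose that $\xi(x)\le_{st}\Xi$ for all $x$, where $\Xi\ge1$ and $\mathbb Ee^{\theta R(\Xi)}<\infty$ for some $\theta>1-\beta$. Then Theorem 1 applies, and:*

*(i) if $\mathbb EU(\Xi)<\infty$, then $\Phi\equiv c$;*

*(ii) if $\mathbb EU(\Xi)=\infty$ and $\mathbb P(\Xi>t)=O(\mathbb P(\eta>t))$, then $\Phi(y)\sim\mathbb EU(\eta\wedge y)\to\infty$.*

For jump tails of order $t^\gamma e^{-R(t)}$, the diffusion asymptotics therefore hold exactly when $\gamma<-1$. When $r(x)\asymp x^{-\beta}$, the assumption of [8] requires $\gamma<-1-1/\beta$.

Below, $C$ denotes constants that may change from line to line. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions [2].

## 3. The crossing function

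This section uses (H1), the conditions on $s$ in (H2), and $\sigma^2(x)>0$ for large $x$.

Put $K=1+\sup|r|\ell$ and $d(y)=\ell(y)/(10K)$. Since $\ell(0)=0$ and $\ell'=1-r\ell$, the function $\ell$ is $K$-Lipschitz and $d(y)\le y/10$. Also $(\log U)'=1/\ell$ and $(\log U')'=r$. So, for $|x-y|\le5d(y)$,
$$\frac12\le\frac{\ell(x)}{\ell(y)}\le\frac32,\qquad\Big|\log\frac{U(x)}{U(y)}\Big|+\Big|\log\frac{U'(x)}{U'(y)}\Big|\le\frac{2K|x-y|}{\ell(y)}\le1 .\tag{3.1}$$
If $|x-y|\le s(x)$ and $y\to\infty$, then $x\to\infty$ and $\ell(x)\le\ell(y)+Ks(x)$. Therefore
$$\sup\{s(x):|x-y|\le s(x)\}=o(\ell(y)).\tag{3.2}$$

Let $\chi_y(x,z)=1$ if $x\le y<z$ or $z\le y<x$, and let $\chi_y(x,z)=0$ otherwise. Define
$$L(y)=\int\mathbb E\big[|x+\tilde\xi-y|\,\chi_y(x,x+\tilde\xi)\big]\,\pi(dx),$$
$$A(y)=\int\mathbb E\big[|U(x+\tilde\xi)-U(y)|\,\chi_y(x,x+\tilde\xi)\big]\,\pi(dx).$$
By (3.1) and (3.2),
$$A(y)=(1+o(1))\,U'(y)L(y).\tag{3.3}$$

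**Lemma 5.** *Put*
$$v(x)=\mathbb E[U(x+\xi);\xi\le s]-U(x),\qquad N(y)=\int_{x>y}\mathbb E\big[(U(y)-U(x+\xi))^+;\xi<-s\big]\,\pi(dx).$$
*Then $|v|\le\bar v$ and*
$$A(y)+N(y)=B(y)+\int_{x\le y}v\,d\pi .\tag{3.4}$$
*The same holds with $U$ replaced by any continuous nondecreasing function vanishing on $(-\infty,0]$.*

*Proof.* The difference between $v(x)$ and $\mathbb EU(x+\tilde\xi)-U(x)$ is
$$\mathbb E[U(x+\xi);\xi<-s]-U(x)\mathbb P(|\xi|>s).$$
This lies in $[-U(x)\mathbb P(|\xi|>s),0]$, so $|v|\le\bar v$.

Checking the four positions of $x,z$ relative to $y$ gives the discrete Tanaka formula
$$U(z\wedge y)-U(x\wedge y)=\mathbf 1\{x\le y\}(U(z)-U(x))-|U(z)-U(y)|\,\chi_y(x,z).\tag{3.5}$$
The function $U(y)-U(\cdot\wedge y)$ is nonnegative and $\pi$-integrable. By invariance, the left side of (3.5) is integrable against $\pi(dx)P(x,dz)$, with integral zero.

We split this integral. By (3.5), jumps with $|\xi|\le s$ contribute
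$$\int_{x\le y}\big(\mathbb EU(x+\tilde\xi)-U(x)\big)\,\pi(dx)-A(y).$$
The other jumps from $x\le y$ contribute
$$B(y)+\int_{x\le y}\big(\mathbb E[U(x+\xi);\xi<-s]-U(x)\mathbb P(|\xi|>s)\big)\,\pi(dx).$$
The other jumps from $x>y$ contribute $-N(y)$. Adding the three contributions gives (3.4). ∎

The function $L$ is a smoothed density of the measure
$$\nu(dx)=\tfrac12\sigma^2(x)\,\pi(dx).$$
Indeed,
$$L(z)=\int\kappa_x(z-x)\,\nu(dx),\qquad\kappa_x(t)=\frac2{\sigma^2(x)}\begin{cases}\mathbb E(\tilde\xi-t)^+,&t\ge0,\\ \mathbb E(t-\tilde\xi)^+,&t<0.\end{cases}\tag{3.6}$$
Each $\kappa_x$ is a probability density on $[-s(x),s(x)]$, nonincreasing in $|t|$ on either side of $0$. It therefore gives mass at least $\min(1,u/s(x))$ to $[-u,u]$. Hence, for every interval $I$,
$$\int_IL\ \ge\ \int_I\min\Big(1,\frac{\operatorname{dist}(x,\partial I)}{s(x)}\Big)\,\nu(dx).\tag{3.7}$$

**Lemma 6.** *Suppose that $L(y)>0$ for large $y$ and that, uniformly in $|z-y|\le5d(y)$,*
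$$|\log(L(z)/L(y))|\le C|z-y|/\ell(y)+o(1).\tag{3.8}$$
*Then $\nu(y,y+h]\sim\int_y^{y+h}L$ uniformly in each of* (W1)–(W3). *If $\sigma^2\sim b(\cdot)$ as in Theorem 1, then also $\pi(y,y+h]\sim\int_y^{y+h}2L/b$.*

*Proof.* Write $I=(y,y+h]$ and $d=d(y)$.

**(W1).** We may take $\delta\le1/(30K)$. Cut off pieces $(y',y'+\delta\ell(y')]$ from the left of $I$ for as long as the remaining length exceeds $3\delta\ell(y')$. By (3.1), this reduces the claim to the case $\delta\ell(y)\le h\le3\delta\ell(y)\le d$.

Let $u=2\sup_{|x-y|\le5d}s(x)=o(\ell(y))$. By (3.2) and (3.6),
$$\int_{y+u}^{y+h-u}L\ \le\ \nu(I)\ \le\ \int_{y-u}^{y+h+u}L .$$
By (3.8), both bounds equal $(1+o(1))\int_IL$.

**(W2).** By (W1) we may assume $h\le d$. Note that $d\to\infty$, since $\sigma\le s=o(\ell)$. For large $x$,
$$\kappa_x(t)\le g(t):=C\,\mathbb E(\Xi-|t|)^+ ,$$
and $g$ is integrable. Choose $t_0$ with $\int_{|t|>t_0}g\le1/2$. For every unit interval $J\subset[y-3d,y+3d]$, (3.6) and (3.8) give
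$$\nu(J)\le2\int_{J+[-t_0,t_0]}L\le CL(y).\tag{3.9}$$

Only points $x\in[y-d,y+2d]$ contribute to $L$ on $I$. The set of $x$ with $\mathbf 1_I(x+t)\ne\mathbf 1_I(x)$ consists of two intervals of length $|t|\wedge h$. Hence
$$\Big|\int_IL-\nu(I)\Big|\le CL(y)\int g(t)\,(1+|t|\wedge h)\,dt=o(hL(y))$$
as $h\to\infty$, by dominated convergence.

**(W3).** Let $\lambda_y$ be the restriction of $\nu(y+\cdot)/L(y)$ to $[-d,2d]$. By (3.9), every sequence $y\to\infty$ has a subsequence along which $\lambda_y$ converges vaguely. The limit $\lambda$ is uniformly bounded on unit intervals.

The densities $\kappa_x$ converge in $L^1$ to the density $\kappa$ built in the same way from $\xi_*$, and they are dominated by $g$. For $\varphi\in C_c^\infty$ we can therefore pass to the limit in $\int\varphi(z)L(y+z)\,dz/L(y)$. By (3.6), (3.8) and (3.9),
$$\iint\varphi(x+t)\kappa(t)\,dt\,\lambda(dx)=\int\varphi .\tag{3.10}$$
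Since $\mathbb E\xi_*=0$, Taylor's formula gives
$$\int\varphi''(x+t)\kappa(t)\,dt=\frac{2\,(\mathbb E\varphi(x+\xi_*)-\varphi(x))}{\mathbb E\xi_*^2}.$$
So (3.10), applied to $\varphi''$, shows that $\lambda$ is invariant under convolution with the law of $\xi_*$.

By the Choquet–Deny theorem [4], such a measure, if uniformly bounded on unit intervals, is a multiple of Lebesgue measure. In the lattice case it is a multiple of counting measure on $\mathbb Z$. By (3.10), $\lambda*\kappa=1$ almost everywhere. Integrating this over $[0,1)$ shows that the multiple is $1$. All subsequential limits agree, which proves the claim.

Finally, given $\varepsilon>0$, take $\delta$ so small that $|b(z)/b(y)-1|\le\varepsilon$ for large $y$ and $|z-y|\le3\delta\ell(y)$. Dividing by $b$ on intervals of length at most $3\delta\ell(y)$, and summing, gives the last assertion. ∎

## 4. Proof of Theorem 1

Fix $x_0$ beyond which the inequalities in (H2) hold. On $(x_0,\infty)$ define
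$$\omega(dx)=p\sigma^2U'\,\pi(dx)=2pU'\,\nu(dx),$$
so that $\bar v\,d\pi\le d\omega$ there. Put
$$M(y)=1+B(y)+\int_{x\le y}\bar v\,d\pi .$$
The function $M$ is finite and nondecreasing, and $A\le M$ by (3.4).

For $x_0<y<z$ we have
$$\frac{M(z)}{U(z)}\le\frac{M(y)}{U(y)}+2\int_{(y,z]}\frac{d\omega}U .\tag{4.1}$$
For the starting points $x\le y$ this follows from $U(t\wedge z)/U(z)\le U(t\wedge y)/U(y)$. A starting point $x\in(y,z]$ contributes to $M(z)$ at most $U(z)\mathbb P(\xi>s)+\bar v(x)\le2U(z)\bar v(x)/U(x)$.

**Step 1. A local upper bound.** We claim that, for large $y$ and $d=d(y)$,
$$U'(y)\,\nu(y-d,y]\le C\,d\,M(y).\tag{4.2}$$
Take $I=[y-2d,y+d]$. On $I$ we have $s\le d$, so (3.7) gives
$$\int_IL\ge\nu(y-d,y]+T,\qquad T:=\frac1d\int_{(y,y+d]}(y+d-x)\,\nu(dx)<\infty .$$
For $z\in I$, (3.1), (3.3) and (4.1) give
$$L(z)\le\frac{CM(z)}{U'(y)}\le\frac{CM(y)}{U'(y)}+Cp(y)\,\nu(y,z],$$
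where the last term is absent if $z\le y$. Integrating over $I$,
$$\nu(y-d,y]+T\le C\,d\,M(y)/U'(y)+C\,p(y)\,d\,T .$$
Since $p(y)d(y)\to0$, the last term is at most $T$ for large $y$. This proves (4.2).

**Step 2. Summation.** Put $\varepsilon(a)=ap(a)+\int_a^\infty p$, which tends to $0$. If a measure $n$ satisfies $n(a,t]\le Ht$ for all $t\in(a,z]$, then
$$\int_{(a,z]}p\,dn\le H\varepsilon(a).\tag{4.3}$$
Indeed, for $0<u<p(a)$ the set $\{x\in(a,z]:p(x)>u\}$ is an interval with left endpoint $a$, or is empty. Its measure is at most $H$ times the sum of $a$ and its length. Integrating over $u$ gives (4.3).

Let $w=1$ or $w=1/U$, and let $a$ be large. Cover $(a,t]$ by the intervals $(y_{k+1},y_k]$, where $y_0=t$ and $y_{k+1}=y_k-d(y_k)$, stopping once $y_{k+1}\le a$. Their total length is at most $t$. So (3.1) and (4.2) give $\int_{(a,t]}wU'\,d\nu\le Ct\sup_{[a,t]}wM$. By (4.3),
$$\int_{(a,z]}w\,d\omega\le C\varepsilon(a)\sup_{[a,z]}wM .\tag{4.4}$$

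Take $w=1/U$ and combine (4.4) with (4.1):
$$\sup_{[y,z]}\frac MU\le\frac{M(y)}{U(y)}+C\varepsilon(y)\sup_{[y,z]}\frac MU .$$
The supremum is finite. So, as $y\to\infty$ and uniformly in $z\ge y$,
$$1\le\frac{M(z)}{M(y)}\le(1+o(1))\frac{U(z)}{U(y)} .\tag{4.5}$$
Using (4.4) again,
$$N(y)\le U(y)\int_{(y,\infty)}\frac{d\omega}U=o(M(y)).\tag{4.6}$$

Call a function of $y$ *negligible* if it is $O(1)+o(M(y))$. Taking $w=1$ in (4.4) shows that
$$\omega(x_0,y]\quad\text{and}\quad\int_{x\le y}\bar v\,d\pi\quad\text{are negligible.}\tag{4.7}$$
In particular, if $B$ is negligible, then $M$ is bounded. Under (2.3) and the stated bound on $PU$, we have $B(y)\le C+C\omega(x_0,y]$. This proves the last assertion of the theorem.

**Step 3. The two cases.** If $B(\infty)=\infty$, then (3.4), (4.6) and (4.7) give $A\sim B\sim M$.

If $B(\infty)<\infty$, then $M$ is bounded, $\omega$ is finite and $v\in L^1(\pi)$. By monotone convergence, $B(\infty)=\int\mathbb E[U(x+\xi);\xi>s]\,\pi(dx)$. Hence $PU-U\in L^1(\pi)$ and
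$$A(y)\to B(\infty)+\int v\,d\pi=c\ge0 .$$

**Step 4. Positivity of $c$.** Suppose that $c=0$. Then (3.4) gives, for $z>x_0$,
$$A(z)=-N(z)-\big(B(\infty)-B(z)\big)-\int_{x>z}v\,d\pi\le\omega(z,\infty).$$
We repeat Step 1 in mirror image, with $I=[y-d,y+2d]$. For $z\in I$,
$$L(z)\le C\omega(y,\infty)/U'(y)+Cp(y/2)\,\nu(z,y],$$
where the last term is absent if $z\ge y$. With $T'=d^{-1}\int_{(y-d,y]}(x-y+d)\,\nu(dx)$, (3.7) gives
$$\nu(y,y+d]+T'\le C\,d\,\omega(y,\infty)/U'(y)+C\,p(y/2)\,d\,T' .$$
Thus $U'(y)\nu(y,y+d]\le C\,d\,\omega(y,\infty)$ for large $y$.

Cover $(a,t]$ from the left, using $y_0=a$ and $y_{k+1}=y_k+d(y_k)$. The total length is at most $2t$, so $\int_{(a,t]}U'\,d\nu\le Ct\,\omega(a,\infty)$. By (4.3),
$$\omega(a,\infty)\le C\varepsilon(a)\,\omega(a,\infty).$$
Hence $\omega(a,\infty)=0$ for large $a$, which contradicts $\bar\pi(a)>0$.

**Step 5. Conclusion.** In both cases $A\sim\Phi$, and $A/M$ has a positive limit. By (3.3), $L\sim\Phi e^{-R}$. By (3.1) and (4.5), $L$ satisfies (3.8). Lemma 6 now gives (2.1) and (2.2). ∎

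## 5. Proof of Theorem 2

**The truncation.** This construction uses only (L). We may assume $\Xi\ge1$. Choose a continuous nondecreasing function $f\ge1$ with $f\to\infty$, such that $Z=\Xi f(\Xi)$ is square integrable. Let $s$ be the inverse of $t\mapsto tf(t)$.

Then $s$ increases to infinity, $s(x)\le x$, $s(x)=o(x)$, and $\{\Xi>s(x)\}=\{Z>x\}$. Fix $0<\tau<\min(1,\rho-2)$ and put
$$p_0(x)=\mathbb E\big[Z\min(1,Z/x)^{1+\tau}\big].$$
This function is nonincreasing, and its integral is $(1+1/\tau)\mathbb EZ^2<\infty$. Directly from the definitions,
$$x\,\mathbb P(\Xi>s(x))\le p_0(x),\qquad\mathbb E[\Xi;\Xi>s(x)]\le p_0(x),\qquad x\,\mathbb E\min(1,\Xi/x)^{2+\tau}\le p_0(x).\tag{5.1}$$
In particular $x\mathbb E\tilde\xi\to-\mu$. Also $\sigma^2\to b$, since $s\to\infty$.

**The hypotheses of Theorem 1.** By (2.4), $xr(x)\to\rho-1$. So $U$ is regularly varying with index $\rho$, and $\ell(x)\sim x/\rho$.

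Changing the truncation level from $x$ to $s(x)$ changes the first moment by at most $p_0$ and the second by at most $xp_0$. By (2.4) and (5.1), the left side of (1.1) is therefore $O(p+p_0)$. After enlarging $p$ so that $p\ge p_0$, and multiplying it by a constant, (H1) and (H2) hold. Potter's bounds and (5.1) also give, for large $x$,
$$\mathbb EU(\Xi\wedge x)\le CU(x)\,\mathbb E\min(1,\Xi/x)^{2+\tau}\le Cp(x)U'(x).\tag{5.2}$$

**Identifying $B$.** Let $k=\sup_{t>0}tU'(t)/U(t)<\infty$. Then $U(\lambda t)\le\lambda^kU(t)$ for $\lambda\ge1$. For $0\le x\le y$ and $\delta>0$ we have
$$\mathbb E[U((x+\xi)\wedge y);\xi>s]\le(1+\delta)^k\,\mathbb EU(\xi\wedge y)+(1+1/\delta)^k\,U(x)\mathbb P(\xi>s),\tag{5.3}$$
$$\mathbb EU(\xi\wedge y)\le\mathbb E[U((x+\xi)\wedge y);\xi>s]+\mathbb EU(\Xi\wedge x).\tag{5.4}$$
For (5.3), distinguish $\xi\ge x/\delta$ from $\xi<x/\delta$. For (5.4), distinguish $\xi>s$ from $\xi\le s\le x$.

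Put $G(y)=\mathbb EU(\eta\wedge y)$ and $G^\circ(y)=\mathbb E[U(\eta\wedge y);X_0\le y]$. Both increase to $\mathbb EU(\eta)$. Integrate (5.3) and (5.4) against $\pi$ over $x\le y$. By (4.7) and (5.2),
$$B\le(1+\delta)^kG^\circ+\text{negligible},\qquad G^\circ\le B+\text{negligible}.$$
Hence $B(\infty)<\infty$ if and only if $\mathbb EU(\eta)<\infty$. In the infinite case $M\sim B$, and so $B\sim G^\circ$ because $\delta$ is arbitrary.

Theorem 1 now gives every claim, with $G^\circ$ in place of $G$ in (2.5). For $y\ge x$ we have $0\le G(y)-G^\circ(y)\le\bar\pi(x)\,\mathbb EU(\Xi\wedge y)$. So by (5.2),
$$\int_x^\infty(G-G^\circ)e^{-R}\le C\bar\pi(x)\int_x^\infty p=o(\bar\pi(x)).$$
This proves (2.5). ∎

## 6. Proof of Theorem 3

We use the truncation of Section 5, and Lemma 6 with $r=0$, so that $\ell(x)=x$. A regularly varying $L$ satisfies (3.8). By Lemma 6 and Karamata's theorem, it suffices to prove:

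* in case (a), that $L$ is regularly varying with index $1-\rho$;
* in case (b), that $L(y)\sim y\,\mathbb P(\eta>y)/(\rho-\alpha)$.

For $\gamma>2$, apply Lemma 5 to $U_\gamma(x)=(x^+)^\gamma$, and mark the resulting quantities with the subscript $\gamma$. Inequalities (5.3) and (5.4) hold for $U_\gamma$ with $k=\gamma$. As $s=o(x)$,
$$A_\gamma(y)=(1+o(1))\,\gamma y^{\gamma-1}L(y).\tag{6.1}$$
By (5.1), dominated convergence and Taylor's formula,
$$x^\gamma\,\mathbb P(\Xi>s(x))+\mathbb E(\Xi\wedge x)^\gamma=o(x^{\gamma-2}),\qquad v_\gamma(x)=\frac{\gamma b}2\big(\gamma-\rho+o(1)\big)x^{\gamma-2}.\tag{6.2}$$
It follows that
$$N_\gamma(y)+G_\gamma(y)-G_\gamma^\circ(y)=o\big(y^{\gamma-2}\bar\pi(y)\big).\tag{6.3}$$
Finally, (3.6) and $\sigma^2\to b$ give, for large $y$,
$$\bar\pi(y)\le C\int_{y/2}^\infty L .\tag{6.4}$$

**Proof of (b).** For $\gamma>\alpha$, Karamata's theorem gives
$$G_\gamma(y)\sim\frac\gamma{\gamma-\alpha}\,y^\gamma\,\mathbb P(\eta>y)\to\infty .$$

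First let $\alpha<\gamma<\rho$. By (6.2), the sum of $v_\gamma(x)$ and the last term of (5.3) is negative for large $x$. So (3.4) gives $A_\gamma\le(1+\delta)^\gamma G_\gamma+O(1)$. Use (6.1), and let $\delta\downarrow0$ and $\gamma\uparrow\rho$:
$$\limsup_{y\to\infty}\frac{L(y)}{y\,\mathbb P(\eta>y)}\le\frac1{\rho-\alpha}.$$
By (6.4) and $\alpha>2$, it follows that $\bar\pi(y)=O(y^2\mathbb P(\eta>y))$.

Now let $\gamma>\rho$. By (6.2), $v_\gamma(x)\ge\mathbb E(\Xi\wedge x)^\gamma$ for large $x$. So (3.4), (5.4) and (6.3) give
$$A_\gamma\ge G_\gamma^\circ-N_\gamma-O(1)=(1-o(1))\,G_\gamma .$$
Using (6.1) and letting $\gamma\downarrow\rho$ gives the matching lower bound.

**Proof of (a).** For $2<\gamma<q$,
$$\mathbb E[(x+\xi)^\gamma;\xi>s]\le(2x)^\gamma\,\mathbb P(\xi>s)+2^\gamma\,\mathbb E[\xi^\gamma;\xi>x]=o(x^{\gamma-2}).\tag{6.5}$$
Integrating (3.5) without any truncation gives
$$D_\gamma(y):=\mathbb E\big[|X_1^\gamma-y^\gamma|\,\chi_y(X_0,X_1)\big]=\int_{x\le y}(PU_\gamma-U_\gamma)\,d\pi .$$

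Fix $2<\gamma_1<\rho<\gamma_2<q$. By (6.2) and (6.5), the last integrand is eventually negative for $\gamma_1$ and eventually positive for $\gamma_2$. So $D_{\gamma_1}$ is eventually nonincreasing and $D_{\gamma_2}$ is eventually nondecreasing. Since $D_{\gamma_2}\ge0$ and $\pi$ has unbounded support, $D_{\gamma_2}$ is eventually bounded away from $0$.

For each $t\ge0$, the quantity $|t^\gamma-1|$ is nondecreasing in $\gamma$. Hence
$$y^{-\gamma}D_\gamma(y)\quad\text{and}\quad y^{-\gamma}\big(D_\gamma(y)-A_\gamma(y)\big)\quad\text{are nonnegative and nondecreasing in }\gamma .\tag{6.6}$$
By (6.1), $L(z)\le Cz^{1-\gamma_1}D_{\gamma_1}(z)$ for large $z$. Now use (6.4), the two monotonicity properties and (6.6):
$$\bar\pi(y/2)\le Cy^{2-\gamma_1}D_{\gamma_1}(y/4)\le Cy^{2-\gamma_2}D_{\gamma_2}(y/4)\le Cy^{2-\gamma_2}D_{\gamma_2}(y).\tag{6.7}$$

The difference $D_{\gamma_2}-A_{\gamma_2}$ comes from the jumps with $|\xi|>s$ that cross $y$.

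* Those starting at $x\le y/2$ contribute at most $\sup_x\mathbb E[(2\xi)^{\gamma_2};\xi>y/2]=o(1)$.
* Those starting at $x>y/2$ contribute $o(y^{\gamma_2-2}\bar\pi(y/2))$, by (6.5) and (6.3).

With (6.7), this gives $D_{\gamma_2}-A_{\gamma_2}=o(D_{\gamma_2})$. By (6.1) and (6.6), we conclude that $D_{\gamma_i}(y)\sim\gamma_iy^{\gamma_i-1}L(y)$ for $i=1,2$. The monotonicity of $D_{\gamma_1}$ and $D_{\gamma_2}$ now gives, for $\lambda>1$,
$$\lambda^{1-\gamma_2}\le\liminf_{y\to\infty}\frac{L(\lambda y)}{L(y)}\le\limsup_{y\to\infty}\frac{L(\lambda y)}{L(y)}\le\lambda^{1-\gamma_1}.$$
Let $\gamma_1\uparrow\rho$ and $\gamma_2\downarrow\rho$. ∎

## 7. Proof of Theorem 4

We have
$$r(x)\ell(x)=\int_0^{xr(x)}e^{-(R(x)-R(x-t/r(x)))}\,dt .$$
The quantity $R(x)-R(x-t/r(x))$ tends to $t$ for each fixed $t$. For large $x$ it is at least $t/C$ throughout the range of integration. Hence $r\ell\to1$, and (H1) holds.

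We may assume $\theta\le1$ and $p(x)\ge(1+x)^{-2}$. Fix $\theta_1\in(1-\beta,\theta)$. For $0\le x\le t$,
$$R(x+t)-R(t)\le x\sup_{z\ge x}r(z)\le\theta_1R(x)+C,$$
because the middle expression is asymptotic to $xr(x)\sim(1-\beta)R(x)$. As $U=\ell e^R$,
$$U(x+t)\le Ce^{\theta_1R(x)}U(t)\qquad(0\le x\le t,\ t\ge1).\tag{7.1}$$

**Jumps with $s(x)<\xi<x\vee1$.** Let $x$ be large. By (3.1), the part of $\mathbb EU(x+\xi)$ coming from $s<\xi\le d(x)$ is at most $C\bar v(x)$. By (7.1) with the roles of $x$ and $t$ exchanged, the part coming from $d(x)<\xi<x$ is at most
$$CU(x)\,e^{-(\theta-\theta_1)R(d(x))}\,\mathbb Ee^{\theta R(\Xi)} .$$
This is $O(x^{-2}U'(x))$, since $R(d(x))$ is regularly varying with positive index. So, by (4.7), $B-B_1$ is negligible, where
$$B_1(y)=\int_{x\le y}\mathbb E\big[U((x+\xi)\wedge y);\ \xi>s,\ \xi\ge x\vee1\big]\,\pi(dx).$$

**The remaining jumps.** Put
$$H(y)=\mathbb EU(\Xi\wedge y),\qquad S(y)=\int_{x\le y}e^{\theta_1R}\,d\pi .$$
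By (7.1) with $t=\xi\wedge y$, the integrand of $B_1(y)$ is at most $Ce^{\theta_1R(x)}H(y)$. Hence, for large $y$,
$$M(y)\le CS(y)H(y)\le CS(y)\,y\,e^{(1-\theta)R(y)} .\tag{7.2}$$
Since $d\to\infty$ and $\liminf\sigma^2>0$, (4.2) and (7.2) give, for large integers $n$,
$$S(n)-S(n-1)\le Cn^2e^{-(\theta-\theta_1)R(n)}S(n).$$
The coefficients of $S(n)$ are summable, so $S(\infty)<\infty$. Thus $M\le CH$, which proves (i).

In case (ii), $G(y)=\mathbb EU(\eta\wedge y)$ satisfies $G\asymp H\to\infty$. Starting points $x>a$ contribute at most $C(S(\infty)-S(a))H(y)$ to each of $B_1(y)$ and $G(y)$. Since $U(t+a)\sim U(t)$, the contributions of the points $x\le a$ to $B_1(y)$ and to $G(y)$ differ by $o(G(y))$.

Letting $a\to\infty$ gives $B_1\sim G$. So $B(\infty)=\infty$ and $M\sim B$. As $B-B_1$ is negligible, $\Phi=B\sim G$. ∎

## References

1. S. Aspandiiarov, R. Iasnogorodski, Asymptotic behaviour of stationary distributions for countable Markov chains, with some applications, *Bernoulli* 5 (1999), 535–569.
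2. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
3. M. Brešar, A. Mijatović, Subexponential lower bounds for $f$-ergodic Markov processes, arXiv:2403.14826.
4. G. Choquet, J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *C. R. Acad. Sci. Paris* 250 (1960), 799–801.
5. D. Denisov, N. Gotthardt, D. Korshunov, V. Wachtel, Probabilistic approach to risk processes with level-dependent premium rate, *Insurance Math. Econom.* 118 (2024), 142–156.
6. D. Denisov, D. Korshunov, V. Wachtel, Potential analysis for positive recurrent Markov chains with asymptotically zero drift: power-type asymptotics, *Stochastic Process. Appl.* 123 (2013), 3027–3051.
7. D. Denisov, D. Korshunov, V. Wachtel, Renewal theory for transient Markov chains with asymptotically zero drift, *Trans. Amer. Math. Soc.* 373 (2020), 7253–7286.
8. D. Denisov, D. Korshunov, V. Wachtel, *At the Edge of Criticality: Markov Chains with Asymptotically Zero Drift*, arXiv:1612.01592. Published as *Markov Chains with Asymptotically Zero Drift: Lamperti's Problem*, Cambridge University Press, 2025. Statements and numbering follow the arXiv text dated August 2023.
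9. D. Korshunov, Moments for stationary Markov chains with asymptotically zero drift, *Siberian Math. J.* 52 (2011), 655–664.
10. A. Kulik, I. Pavlyukevich, Moment bounds for dissipative semimartingales with heavy jumps, arXiv:2004.12449.
11. M. V. Menshikov, S. Yu. Popov, Exact power estimates for countable Markov chains, *Markov Process. Related Fields* 1 (1995), 57–78.
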